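\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\zh}{\hat{0}}
\newcommand{\oneh}{\hat{1}}
\newcommand{\lm}{\lambda}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\own}{own}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Maximal chain descent orders without lexicographic order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lacina proved that, for a CL-labeling of a finite bounded poset, the shellings whose restriction faces are the descent sets are the linear extensions of the maximal chain descent order. We remove the lexicographic hypothesis and determine exactly which chain edge labelings give such shellings: ascending chains must be unique and the polygon moves must be acyclic. The resulting theorem applies to posets with no lexicographic shelling. For CL-labelings we also strengthen the conclusion, by showing that every initial segment of every linear extension generates a vertex decomposable complex.

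We then show that this description has no efficiently checkable substitute unless $\mathrm{P}=\mathrm{PSPACE}$. Acyclicity is PSPACE-complete for integer edge labelings. For integer EL-labelings, comparability in the maximal chain descent order and polygon completeness are both PSPACE-complete.
\end{abstract}

\section{Introduction}

A CL-labeling $\lm$ of a finite bounded poset $P$ does two jobs. Its label sequences order the maximal chains into a shelling of the order complex $\Delta(P)$, and its descent sets $\Des(m)$ are the restriction faces of that shelling. Lacina \cite{La} found all the shellings with these restriction faces. Write $m\to m'$, and call this a polygon move, if $m$ is obtained from $m'$ by replacing a descent $w\lessdot x\lessdot z$ with an ascending chain from $w$ to $z$. These moves generate the maximal chain descent order $P_\lm(2)$. By \cite[Theorem 1.1]{La}, its linear extensions are exactly the shellings with restriction map $\Des$. This conclusion does not mention lexicographic order, and our aim is to find the hypothesis it really requires.

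Consider first the Boolean lattice $B_3$. Give each edge $\emptyset\lessdot\{i\}$ the label $3$. With indices modulo $3$, label $\{i\}\lessdot\{i,i+1\}$ by $4$ and $\{i\}\lessdot\{i-1,i\}$ by $2$. Label the edges above $\{1,2\},\{2,3\},\{1,3\}$ by $5,3,1$. Each interval has one ascending chain, and the polygon moves are
\[
345\to325\to343\to323\to341\to321\qquad\text{and}\qquad 345\to321 .
\]
The ascending chain is lexicographically last. No CL-labeling has these descents, since the labels below the three atoms would have to increase cyclically. Nevertheless, the order displayed is a shelling with restriction map $\Des$.

Call a chain edge labeling a CR-labeling if every rooted interval has exactly one ascending maximal chain, and call it acyclic if its polygon moves have no directed cycle. Then $P_\lm(2)$ is a partial order for every acyclic $\lm$. Our first main result makes no assumption on the labeling.

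\begin{theorem}\label{thm:main}
Let $\lm$ be any chain edge labeling of a finite bounded poset $P$, and let $\Omega:m_1,\dots,m_t$ be a total order on the maximal chains. The following are equivalent:
\begin{itemize}
\item[(1)] $\lm$ is an acyclic CR-labeling and $\Omega$ is a linear extension of $P_\lm(2)$.
\item[(2)] $\Omega$ is a shelling of $\Delta(P)$ with restriction map $\Des$.
\item[(3)] No rooted interval has two ascending maximal chains, and each $m_i$ has at least $|\Des(m_i)|$ elements $x$ such that $m_i\setminus\{x\}$ lies in an earlier chain.
\end{itemize}
If these hold and $\lm$ is a CL-labeling, then $m_1,\dots,m_i$ generate a vertex decomposable complex for every $i$.
\end{theorem}

We prove this as Theorems \ref{thm:equiv} and \ref{thm:vd}. CL-labelings are acyclic CR-labelings, so Lacina's theorem is a special case, and the implication (2)$\Rightarrow$(1) shows that the class of labelings cannot be enlarged. Under a necessary connectivity condition, uniqueness of ascending chains need only be checked in short intervals (Theorem \ref{thm:local}). The extension reaches new posets as well as new labelings. We give a poset with $20$ elements and an acyclic CR-labeling of its edges such that neither it nor its dual is CL-shellable, or even CC-shellable in the more general sense of Kozlov \cite{Ko}.

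For an edge labeling, the EL property can be checked in time polynomial in $|P|$, whereas acyclicity is a condition on exponentially many chains. One would therefore like a simpler form of (1). One would also like a direct description of $P_\lm(2)$, such as containment of inversion sets in the weak order. A third question of this kind concerns polygon completeness, the property that every polygon move is a cover relation. The characterization of this property for EL-labelings in \cite{La} itself refers to relations in maximal chain descent orders. Our second main result says that none of these can be made efficient unless $\mathrm{P}=\mathrm{PSPACE}$.

\begin{theorem}\label{thm:hard}
The following problems are PSPACE-complete. In each, the input includes the Hasse diagram of a bounded graded poset $P$ and an integer edge labeling $\lm$.
\begin{itemize}
\item[(a)] Given that $\lm$ is a CR-labeling, decide whether $\Des$ is the restriction map of a shelling.
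\item[(b)] Given that $\lm$ is an EL-labeling, and given maximal chains $m$ and $m'$, decide whether $m\preceq_\lm m'$ in $P_\lm(2)$.
\item[(c)] Given that $\lm$ is an EL-labeling, decide whether $\lm$ is polygon complete.
\end{itemize}
\end{theorem}

The same construction shows unconditionally that neither acyclicity nor polygon completeness is detected by intervals of bounded rank (Corollary \ref{cor:nonlocal}).

The equivalence in Theorem \ref{thm:main} is elementary. Its abstract core, Proposition \ref{prop:core}, is a variant of known facts about restriction maps \cite{BW96,Ma} and about acyclic orientations of facet-ridge incidence graphs \cite{HM}. The idea of prescribing only the sizes of the restriction faces comes from Moriyama's $h$-assignments; see \cite{MH}. Bj\"orner and Wachs \cite{BW97} proved that the whole order complex of a CL-shellable poset is vertex decomposable, and we adapt their choice of shedding vertex (see also \cite{Wo}). The work closest in aim to ours is that of Lacina and Stadnyk \cite{LS}. They separate CC-shellability from CL-shellability, and they introduce recursive first atom sets as a sufficient condition for shellability going beyond lexicographic orders. Maximal chain descent orders of distributive lattices are studied further in \cite{AL}. Theorem \ref{thm:hard}(a) is analogous to the theorem of G\"artner and Thomas \cite{GT} that recognizing acyclic unique sink orientations of cubes is PSPACE-complete. Their orientations are given by arbitrary circuits, while a descent depends only on two adjacent labels.

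Section \ref{sec:background} fixes terminology, and Section \ref{sec:orders} proves Theorem \ref{thm:main}. Section \ref{sec:hard} proves Theorem \ref{thm:hard}. Section \ref{sec:example} contains the $20$-element example and does not depend on Section \ref{sec:hard}.

\section{Background on Shellings and Labelings}\label{sec:background}

\subsection{Posets and Simplicial Complexes}

Throughout, $P$ is finite and bounded with $\zh\neq\oneh$, but not necessarily graded, and $\overline P=P\setminus\{\zh,\oneh\}$. The faces of the \textbf{order complex} $\Delta(P)$ are the chains of $P$. As in \cite{La}, for $x$ in a chain $m$ we put $m^x=m\cap[\zh,x]$ and $m_x=m\cap[x,\oneh]$, and $*$ denotes concatenation.

An order $F_1,\dots,F_t$ of the facets of a complex $\Delta$ is a \textbf{shelling} if each $F_i$ with $i>1$ meets the earlier facets in a pure complex of dimension $\dim F_i-1$. Its \textbf{restriction map} is
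\[
R(F_i)=\{x\in F_i : F_i\setminus\{x\}\subseteq F_j\text{ for some }j<i\}.
\]
The facets with $R(F_i)=F_i$ are the \textbf{homology facets}. Their number is the total rank of the reduced homology of $\Delta$. We write $[f,F]=\{g:f\subseteq g\subseteq F\}$.

\begin{proposition}[{\cite[Proposition 2.5]{BW96}}]\label{prop:BW}
An order $F_1,\dots,F_t$ is a shelling with restriction map $R$ if and only if the sets $[R(F_i),F_i]$ partition $\Delta$ and $R(F_i)\subseteq F_j$ implies $i\le j$.
\end{proposition}

A complex is \textbf{vertex decomposable} if it is a simplex (possibly $\{\emptyset\}$) or has a \textbf{shedding vertex}. This is a vertex $x$ whose link and deletion are vertex decomposable and have no common facet. In the latter case there is a shelling in which the facets containing $x$ come last \cite[Theorem 11.3 and its proof]{BW97}. By an immediate induction, a cone over a vertex decomposable complex is vertex decomposable.

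\subsection{Labelings}

A \textbf{rooted interval} $[x,y]_r$ is an interval together with a maximal chain $r$ of $[\zh,x]$. A \textbf{chain edge labeling} $\lm$ assigns an element of a poset $\Lambda$ to each rooted cover relation. It is an \textbf{edge labeling} if the label does not depend on the root. We omit the root from the notation when it is clear.

In a rooted saturated chain containing $w\lessdot x\lessdot z$, the element $x$ is an \textbf{ascent} if $\lm(w,x)\le\lm(x,z)$ and a \textbf{descent} otherwise. The set of descents of a maximal chain $m$ is $\Des(m)$, and a chain with no descent is \textbf{ascending}. A \textbf{CR-labeling} has exactly one ascending maximal chain in each rooted interval. It is a \textbf{CL-labeling} if that chain always lexicographically precedes the others \cite{BW83}. An \textbf{EL-labeling} is a CL-labeling which is an edge labeling \cite{Bj}. The following fact is standard.

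\begin{lemma}\label{lem:first}
A CR-labeling is a CL-labeling if and only if, in every rooted interval $[x,z]_r$, the atom $a$ on the ascending chain satisfies $\lm(x,a)<\lm(x,a')$ for every other atom $a'$.
\end{lemma}

\begin{proof}
For sufficiency, apply the condition at the point where another chain leaves the ascending chain $c$. For necessity, let $c'$ be $x\lessdot a'$ followed by the ascending chain from $a'$ to $z$. The first labels satisfy $\lm_1(c)\le\lm_1(c')$. If they were equal, then $\lm_1(c')\le\lm_2(c)\le\lm_2(c')$, and $c'$ would be a second ascending chain.
\end{proof}

\section{Maximal Chain Descent Orders of Acyclic Labelings}\label{sec:orders}

\subsection{Definition and First Properties}

We use the definitions of \cite{La}, now for arbitrary labelings.

\begin{definition}
Let $\lm$ be a chain edge labeling, and let $w\lessdot x\lessdot z$ lie in a maximal chain $m'$ with $x\in\Des(m')$. Suppose $c$ is an ascending maximal chain of $[w,z]_{(m')^w}$, and put $m=(m')^w*c*m'_z$. We say that $m$ is obtained by \textbf{straightening} $m'$ at $x$, and we call $m\to m'$ a \textbf{polygon move}.

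The labeling is \textbf{acyclic} if $\to$ has no directed cycle. In that case the reflexive and transitive closure $\preceq_\lm$ of $\to$ is the \textbf{maximal chain descent order} $P_\lm(2)$, and $\lm$ is \textbf{polygon complete} if every polygon move is a cover relation.
\end{definition}

\begin{remark}
For a CL-labeling, straightening lowers the label sequence lexicographically, so the labeling is acyclic. The same is true of the topological descents of a CC-labeling (see \cite{Ko,LS}). These become ordinary descents if we relabel each chain starting from $0$, adding $1$ at each topological ascent and subtracting $1$ at each topological descent. Thus Theorem \ref{thm:equiv} also covers CC-labelings.
\end{remark}

\begin{lemma}\label{lem:partition}
If no rooted interval has two ascending maximal chains, then the sets $[\Des(m),m]$ are pairwise disjoint. They partition $\Delta(P)$ if and only if $\lm$ is a CR-labeling.
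\end{lemma}

\begin{proof}
Let $f$ be a chain, with $f\cup\{\zh,\oneh\}=\{y_0<\dots<y_k\}$. The maximal chains with $\Des(m)\subseteq f\subseteq m$ are built by choosing ascending chains of $[y_0,y_1],[y_1,y_2],\dots$ in turn, each rooted at the part already chosen. This proves the first statement, and it shows that a CR-labeling gives a partition.

Conversely, suppose we have a partition, and let $r$ be a root ending at $x$. Taking $f=r$ shows that $[x,\oneh]_r$ has exactly one ascending chain. As this holds for all roots, the ascending chains of $[x,y]_r$ are in bijection with the maximal chains $m$ satisfying $\Des(m)\subseteq r\cup\{y\}\subseteq m$. There is exactly one such $m$.
\end{proof}

\subsection{Linear Extensions and Shellings}

Let $\Delta$ be a finite simplicial complex. Suppose each facet $F$ is given a face $D(F)\subseteq F$, and that the sets $[D(F),F]$ are pairwise disjoint. If $f\in[D(F),F]$, call $F$ the \textbf{owner} of $f$ and write $F=\own(f)$. Write $G\to F$ if $G$ owns $F\setminus\{x\}$ for some $x\in D(F)$. Note that then $G\ne F$.

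\begin{proposition}\label{prop:core}
For an order $F_1,\dots,F_t$ of the facets, the following are equivalent:
\begin{itemize}
\item[(i)] Every face has an owner, and $F_j\to F_i$ implies $j<i$.
\item[(ii)] The order is a shelling with restriction map $D$.
\item[(iii)] Each $F_i$ has at least $|D(F_i)|$ vertices $x$ such that $F_i\setminus\{x\}$ lies in an earlier facet.
\end{itemize}
When these hold, there is a directed path from $\own(f)$ to every facet containing $f$.
\end{proposition}

\begin{proof}
Assume (i), and let $f\subseteq F$. If $F$ does not own $f$, choose $x\in D(F)\setminus f$. Then $G=\own(F\setminus\{x\})$ is an earlier facet containing $f$, and $G\to F$. Repeating this step leads to $\own(f)$, which proves the last assertion. Taking $f=D(F_i)$ shows that $D(F_i)\subseteq F_j$ implies $i\le j$. So (ii) follows from Proposition \ref{prop:BW}. Clearly (ii) implies (iii).

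Assume (iii). We show by induction on $i$ that every face of $F_i$ is owned by some $F_j$ with $j\le i$, which gives (i). Let $S$ be the set of vertices counted in (iii). For $x\in S$, the face $F_i\setminus\{x\}$ has an earlier owner by induction. It is therefore not owned by $F_i$, so $x\in D(F_i)$. Hence $S\subseteq D(F_i)$, and (iii) forces equality. Now a face of $F_i$ either contains $D(F_i)$ or lies in an earlier facet, and the induction is complete.
\end{proof}

\begin{theorem}\label{thm:equiv}
Conditions (1), (2) and (3) of Theorem \ref{thm:main} are equivalent.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:partition} and Proposition \ref{prop:BW}, each condition makes the sets $[\Des(m),m]$ disjoint, and (2) implies that $\lm$ is a CR-labeling. For a CR-labeling, the chain $m$ obtained by straightening $m'$ at $x$ satisfies $\Des(m)\subseteq m'\setminus\{x\}\subseteq m$. So the two meanings of $\to$ agree when $D=\Des$. The theorem now follows from Proposition \ref{prop:core}.
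\end{proof}

\begin{remark}
Proposition \ref{prop:core} also applies when $D$ is the restriction map of an arbitrary shelling of $\Delta(P)$, whether or not it comes from a labeling. The owner of $m\setminus\{x\}$ differs from $m$ only between the two neighbors of $x$. So the shellings with any given restriction map are the linear extensions of an order generated by moves across polygons.
\end{remark}

\subsection{Checking Uniqueness in Short Intervals}

Two maximal chains of an interval \textbf{differ by a polygon} if they agree outside a subinterval in which one of them has length two. Call $P$ \textbf{polygon connected} if, in every interval, any two maximal chains are joined by a sequence of such changes. This property does not involve a labeling. Call an interval \textbf{short} if it has a maximal chain of length two or three.

The next proof follows Newman's diamond lemma \cite{Ne}. Compare the criterion for simple polytopes in \cite{JKK}.

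\begin{theorem}\label{thm:local}
An acyclic chain edge labeling is a CR-labeling if and only if $P$ is polygon connected and every short rooted interval has exactly one ascending maximal chain.
\end{theorem}

\begin{proof}
Moves in a rooted interval extend to moves in $P$, so they have no cycle. Under either of the two conditions, each descent can be straightened in exactly one way. Repeated straightening therefore ends at an ascending chain. This proves necessity.

For sufficiency, fix a rooted interval. If two chains agree outside a short subinterval, then straightening inside it takes both to the same chain, so they have a common lower bound.

Let $m_1$ and $m_2$ be obtained by straightening $m$ at $x$ and at $y$, where $x<y$. We claim that they have a common lower bound. If $x\lessdot y$, they agree outside a short subinterval. Otherwise, let $m_3$ be obtained from $m$ by making both replacements. The replacement at $y$ changes no label up to the successor of $x$, so $m_3\to m_2$. Also $m_3$ and $m_1$ agree outside the short subinterval between the neighbors of $y$. The claim follows.

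By induction along the order, each chain now lies above exactly one ascending chain. Chains which differ by a polygon have a common lower bound, so they lie above the same ascending chain. By polygon connectivity there is only one.
\end{proof}

\subsection{Order Ideals Are Vertex Decomposable}

The initial segments of the linear extensions of $P_\lm(2)$ are its order ideals, so the following completes the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:vd}
Let $\lm$ be a CL-labeling and $I$ a nonempty order ideal of $P_\lm(2)$. The subcomplexes of $\Delta(\overline P)$ and of $\Delta(P)$ generated by $I$ are vertex decomposable.
\end{theorem}

\begin{proof}
The second complex is a double cone over the first, which we call $\Delta_I$. We treat $\Delta_I$ by induction on $|P|+|I|$. If $|I|=1$ it is a simplex, so let $|I|>1$.

For $y\in P$ put $m(y)=\own(\{y\})$. This chain begins with the ascending chain of $[\zh,y]$. By Proposition \ref{prop:core} it lies weakly below every maximal chain containing $y$. Fix a total order refining the lexicographic order; it is a linear extension of $P_\lm(2)$. Among the elements of chains in $I$, choose $x$ with $m(x)$ as late as possible. Some such element lies off the ascending chain of $P$, so $m(x)$ is not ascending, and $\Des(m(x))=\{x\}$. Put $r=m(x)^x$, and let $m\in I$ contain $x$.

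First, $m^x=r$. Otherwise let $u$ be the last element of their common initial segment, followed by $a$ in $r$ and by $a'$ in $m$. Lemma \ref{lem:first} in $[u,x]_{r^u}$ gives $\lm(u,a)<\lm(u,a')$. Then $r^u*a'$ is ascending, so it is an initial segment of $m(a')$. Thus $m(a')$ is later than $m(x)$, a contradiction.

Second, $x\in\Des(m)$. Otherwise $r*z$ is ascending, where $z$ follows $x$ in $m$. Then $m(z)$ contains $x$ as an ascent, so $m(x)\prec_\lm m(z)$, again a contradiction.

Let $I'$ consist of the chains in $I$ that avoid $x$. If $m\to m'$, then every element of $m\setminus m'$ is an ascent of $m$. By the second claim, $I'$ is therefore an order ideal. Moreover, straightening at $x$ takes each $m\in I\setminus I'$ to a chain in $I'$ which properly contains $m\setminus\{x\}$. So the deletion of $x$ is $\Delta_{I'}$, and it has no facet in common with the link of $x$.

Finally, $J=\{c : r*c\in I\}$ is an order ideal in the maximal chain descent order of $[x,\oneh]_r$. By the first claim, the link of $x$ is the join of $\Delta_J$ with the simplex $r\setminus\{\zh,x\}$. The deletion and the link are thus vertex decomposable by induction.
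\end{proof}

\section{The Complexity of Cycles, Order Relations, and Cover Relations}\label{sec:hard}

We construct labelings for which straightening runs a computation. The upper ranks store a tape. The lower ranks form a clock in which successive ranks run twice as fast, so that one revolution at the bottom drives exponentially many steps on the tape. Neighboring ranks are kept in step by counters modulo $T$, a device familiar from asynchronous cellular automata \cite{Na}.

\subsection{Programs}

A \textbf{program} on bits $w_1,\dots,w_k$ is a list of $L$ instructions $w_i:=\phi(w_{i-1},w_i,w_{i+1})$, where $1<i<k$ and $\phi$ is a partial Boolean function. Executing the list once gives a partial map $F$ from $\{0,1\}^k$ to itself. An \textbf{infinite orbit} is the orbit of a point at which all iterates of $F$ are defined.

\begin{lemma}\label{lem:program}
Fix a language in PSPACE. From an input word one can compute in polynomial time a program, a point $w^0$, and an integer $d\ge1$ in unary, with the following properties. If the word is in the language, then $F^{2^d}(w^0)=w^0$. Otherwise $F$ has no infinite orbit.
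\end{lemma}

\begin{proof}
Take a deterministic polynomial space machine for the language, and let halting configurations repeat. Let $c_0$ be its initial configuration, and choose $d$ of polynomial size so that it halts in fewer than $2^d$ steps. Consider pairs $(c,t)$, where $c$ is a string of the length of a configuration and $0\le t<2^d$. For $t<2^d-1$, map $(c,t)$ to $(\mathrm{next}(c),t+1)$, where $\mathrm{next}$ is arbitrary on invalid strings. Map $(c,2^d-1)$ to $(c_0,0)$ if $c$ is accepting, and leave it undefined otherwise. Every infinite orbit passes through $(c_0,0)$, so this map has the required properties.

The map and its domain are computed by a circuit of polynomial size. The program evaluates the gates into scratch bits, uses a partial instruction to test membership in the domain, copies the output over $(c,t)$, and clears the scratch bits. Three exclusive-or instructions swap two adjacent bits, so operands can be brought next to their target and then returned. The bits $w_1$ and $w_k$ are unused padding.
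\end{proof}

Fix a program and $d\ge1$. Put $T=\max(7,2L+3)$, which is odd, and $n=d+1+2k$. Elements of $\Z_T$ are \textbf{phases}. The $l$th instruction is assigned to phase $2l-1$, and the other phases are \textbf{idle}. In particular, the phases $-2,-1,0$ are idle.

Each rank $j\in\{1,\dots,n\}$ has a set $S_j$ of \textbf{data}. For each phase $p$ it also has a partial function $\psi_{p,j}(s,s')\in S_j$ of the data $s$ and $s'$ at ranks $j-1$ and $j+1$.
\begin{itemize}
\item For $j\le d+1$, the set $S_j$ is a point and $\psi_{p,j}$ is constant.
\item Rank $d+2i$, for $1\le i\le k$, carries a pair of bits, and $\psi_{p,j}(s,s')=(s,s')$. When $i=1$, read $s$ as $0$.
\item Rank $d+2i+1$ carries the bit $w_i$. Given $s=(a,b)$ and $s'=(b',c)$, the function returns $\phi(a,b,c)$ if phase $p$ carries an instruction $w_i:=\phi$. Otherwise it returns $b$. (At rank $n$ no $s'$ is needed.)
\end{itemize}
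Call $d+2,\dots,n$ the \textbf{tape ranks}. On these ranks, consider the recurrence
\begin{equation}\label{eq:run}
s_j^N=\psi_{N,j}\bigl(s_{j-1}^N,\;s_{j+1}^{N-1}\bigr),
\end{equation}
which computes a row $s^N$ from $s^{N-1}$, working upward. An idle phase leaves the bits unchanged and produces a row \textbf{at rest}, meaning that the pair below each $w_i$ is $(w_{i-1},w_i)$, with $w_0=0$. Applied to a row at rest, a phase carrying an instruction performs that instruction. Hence $T$ consecutive steps, starting with phase $0$, apply $F$ to the bits.

\subsection{Two Labeled Posets}

Put $q_j=2$ for $2\le j\le d+1$ and $q_j=1$ otherwise. The \textbf{values} at rank $j$ are
\[
X_j=(\Z_T\times S_j)\cup\{\dagger\}\quad(1\le j\le n),\qquad X_0=X_{n+1}=\{\star\}.
\]
Define $h_j:X_{j-1}\times X_{j+1}\to X_j$ as follows. We set $h_j((u,s),(v,s'))=(p,\psi_{p,j}(s,s'))$ if this datum is defined and $p\in\Z_T$ satisfies
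\[
\text{(L)}\quad p-q_{j-1}u\in\{0,\dots,q_{j-1}-1\},\qquad\qquad\text{(U)}\quad v=q_jp-1 .
\]
For $j=1$ the first argument is $\star$ and (L) is omitted. For $j=n$ the second argument is $\star$ and (U) is omitted. At most one $p$ qualifies, since $T$ is odd and $q_{n-1}=1$. In all other cases, including when an argument is $\dagger$, the result is $\dagger$.

\begin{definition}
The poset $Q$ has $\zh$, $\oneh$, and at each rank $1\le j\le n$ the pairs $y=(y^-,y^+)\in X_{j-1}\times X_{j+1}$. The value of $y$ is $\bar y=h_j(y^-,y^+)$, and $\zh,\oneh$ have value $\star$. For $x$ of rank $j-1$ and $y$ of rank $j$, say that $y$ \textbf{records} $x$ if $y^-=\bar x$, and that $x$ records $y$ if $x^+=\bar y$. We put $x\lessdot y$ when at least one of them records the other.

An element of rank $1,\dots,n$ is \textbf{dead} if its value is $\dagger$. Otherwise it is \textbf{live}, and it has a phase and a datum.

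There is exactly one atom $e$ of phase $0$. The poset $Q'$ is obtained by adding an atom $e'$ with the same coordinates as $e$ but with value $\dagger$, using the same rule for cover relations. In $Q'$, this pair of coordinates always denotes $e'$.
\end{definition}

Both posets are bounded and graded of rank $n+1$, and each rank has at most $(4T+1)^2+1$ elements. We use two facts repeatedly.
\begin{itemize}
\item[(F1)] An element which records a dead element is dead.
\item[(F2)] Two elements of the proper part which record each other are both dead.
\end{itemize}
The first is clear. If the second failed, both elements would be live by (F1), and (U) for the lower one would contradict (L) for the upper one.

Define a weight $\kappa$ by $\kappa(\oneh)=0$ and
\[
\kappa(y)=\begin{cases}
0 & \text{if } y^+=\dagger,\\
1 & \text{if $y$ is dead and } y^+\ne\dagger,\\
3-\epsilon & \text{if $y$ is live of rank above $1$, and $\epsilon\in\{0,1\}$ is the difference in (L)},\\
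T+1-p & \text{if $y$ is a live atom of phase } p\in\{0,\dots,T-1\}.
\end{cases}
\]
Thus $0\le\kappa<K$, where $K=T+2$. For $x\lessdot y$ with $y$ of rank $j$, put
\[
\lm(x,y)=\begin{cases}
Kj+\kappa(y) & \text{if $x=\zh$, or $y=\oneh$, or $x$ and $y$ record each other},\\
-Kj+\kappa(y) & \text{otherwise, if $y$ records $x$},\\
K(2n+3-j) & \text{otherwise}.
\end{cases}
\]
We call these labels of types one, two and three. In $Q'$ we make one exception: $\lm(\zh,e)$ is an integer larger than all other labels.

\begin{lemma}\label{lem:CR}
In both posets, a chain $x\lessdot y\lessdot z$ is ascending if and only if $y=(\bar x,\bar z)$. Moreover, $\lm$ is a CR-labeling.
\end{lemma}

\begin{proof}
In $Q'$ the atom $e$ is always a descent, in agreement with our convention. Consider any other $y$. If $y$ does not record $x$, then $\lm(x,y)$ has type three and exceeds every label one level higher. If $y$ does not record $z$, then $\lm(y,z)$ has type two and is less than every label one level lower. If $y$ records both, then $\lm(x,y)<K(j+1)\le\lm(y,z)$, where $j$ is the rank of $y$. This proves the first statement and settles intervals of length two.

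In an ascending chain of a longer interval $[x,z]$, adjacent interior elements record each other, so all are dead by (F2). The chain must then be
\[
x\lessdot(\bar x,\dagger)\lessdot(\dagger,\dagger)\lessdot\dots\lessdot(\dagger,\dagger)\lessdot(\dagger,\bar z)\lessdot z,
\]
possibly with no terms $(\dagger,\dagger)$. This is indeed an ascending chain.
\end{proof}

Thus straightening replaces an element by the pair of values of its neighbors.

\begin{lemma}\label{lem:step}
In $Q$ or $Q'$, let $x\lessdot y\lessdot z$ with $y\ne y^*=(\bar x,\bar z)$.
\begin{itemize}
\item[(a)] If $y$ is dead, then any neighbor it does not record is dead, and $y^*$ is dead.
\item[(b)] If $y^*$ is live, then so is $y$, and the phase of $y^*$ is the phase of $y$ plus one.
\end{itemize}
\end{lemma}

\begin{proof}
The case $y=e$, $y^*=e'$ does not arise in (a) or (b). So $y$ fails to record at least one of $x$ and $z$. Any such neighbor records $y$, and (a) follows from (F1).

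In (b), $y$ is live by (a). Let $j$ be its rank, and let $p,p^*$ be the phases of $y,y^*$. By (F1), $x$ is live if $j>1$ and $z$ is live if $j<n$. Call their phases $u$ and $v$. If $j=n$, then $x$ records $y$, so $p=u-1$ and $p^*=u$.

Let $j<n$, so that $v=q_jp^*-1$. If $y$ recorded $z$, then $p=p^*$ and $x$ would record $y$. This would give $p^*=q_{j-1}u-1$, contrary to (L). So $z$ records $y$, and $v=q_jp+\epsilon$ with $0\le\epsilon<q_j$. Hence $q_j(p^*-p)=1+\epsilon$. This gives $p^*=p+1$ unless $q_j=2$ and $2(p^*-p)=1$.

In that case $j>1$. Since one of $x,y$ records the other, $p-q_{j-1}u\in\{-1,0,1\}$. Also $p^*-q_{j-1}u\in\{0,1\}$. So $2(p^*-p)\in\{-2,0,2,4\}$, and none of these is $1$ modulo $T\ge7$.
\end{proof}

\begin{lemma}\label{lem:EL}
The labeling of $Q'$ is an EL-labeling.
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:first}. Let $y^*$ be the atom on the ascending chain of $[x,z]$, and let $y$ be another atom of $[x,z]$. Then $y^*$ records $x$ and $y^*\ne e$. If $y=e$ or $y$ does not record $x$, then clearly $\lm(x,y^*)<\lm(x,y)$.

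Otherwise the two labels have the same type: by (F1) and (F2) it is type one if $x=\zh$ or $x^+=\dagger$, and type two if not. So we must show $\kappa(y^*)<\kappa(y)$. This holds if $y^*=(\bar x,\dagger)$, the only element of weight $0$ with first coordinate $\bar x$.

In the remaining case, $[x,z]$ has length two, $\bar z\ne\dagger$, and $y$ does not record $z$. By Lemma \ref{lem:step}(a), $y$ is live, so $\kappa(y)\ge2$. We are done if $y^*$ is dead. If $y^*$ is live, its phase is one more than that of $y$. Above rank one, this forces the differences in (L) to be $0$ for $y$ and $1$ for $y^*$. At rank one, the phase of $y^*$ is not $0$, because $y^*\ne e$. In both cases $\kappa(y^*)=\kappa(y)-1$.
\end{proof}

\subsection{Cycles and Moves That Are Not Covers}

\begin{lemma}\label{lem:loop}
Consider a sequence of straightenings in $Q$ or $Q'$, and let $i\ge1$. Suppose that no rank below $i$ is changed, some rank above $i$ is changed, and the first and last chains agree above rank $i$. Then all ranks $1,\dots,n$ are changed, and $F$ has an infinite orbit.
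\end{lemma}

\begin{proof}
A rank above $i$ returns to its initial element. By Lemma \ref{lem:step}, it is either dead throughout or live throughout. If it is live and is changed, then the straightenings at that rank produce all $T$ phases.

Let $t$ be the highest rank that is changed, and let $z$ be the fixed element of rank $t+1$. At least two elements occur at rank $t$. Each of them, including the initial one, is produced by a step of the sequence, so it records $z$. Hence an element being replaced at rank $t$ does not record its lower neighbor. If rank $t$ were dead, Lemma \ref{lem:step}(a) would show that every step there produces the same element $(\dagger,\bar z)$. So rank $t$ is live and takes all phases. For $t<n$, condition (U) would allow only one phase. Thus $t=n$.

Suppose a rank $j>i$ is live and is changed. By (L), each phase at rank $j-1$ allows at most two phases to be produced at rank $j$. As $T\ge7$, live elements of at least four phases occur at rank $j-1$. By downward induction, all ranks above $i$ are live and are changed, and at least four phases occur at rank $i$. If $i>1$, then rank $i-1$ is fixed, and (L) allows only the initial phase and two others at rank $i$. Therefore $i=1$, and all ranks are changed.

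Now restrict attention to the tape ranks and repeat their closed sequence of states forever. Of two adjacent elements one records the other. So we may lift the initial phases to integers $N_j$ with $N_j-N_{j+1}\in\{0,1\}$. Increase $N_j$ by one at each step at rank $j$; by Lemma \ref{lem:step}(b) it remains a lift of the phase. Just before $N_j$ is raised to $N$, the neighboring tape ranks have $N_{j-1}\in\{N-1,N\}$ and $N_{j+1}\in\{N-2,N-1\}$. Conditions (L) and (U) force $N_{j-1}=N$ and $N_{j+1}=N-1$. In particular the differences stay in $\{0,1\}$.

Let $s_j^N$ be the datum at rank $j$ when $N_j=N$. Every $N_j$ tends to infinity, and we have just shown that \eqref{eq:run} holds for all large $N$. Hence $F$ has an infinite orbit.
\end{proof}

\begin{lemma}\label{lem:no}
If $F$ has no infinite orbit, then the labeling of $Q$ is acyclic and that of $Q'$ is polygon complete. For every $F$, the same conclusions hold for the proper intervals of $Q$ and of $Q'$, respectively.
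\end{lemma}

\begin{proof}
Consecutive straightenings occur at different ranks. So a cycle in $Q$ satisfies the hypotheses of Lemma \ref{lem:loop} with $i=1$.

Suppose a move $m\to m'$ at rank $i$ in $Q'$ is not a cover relation. Then a sequence of at least two straightenings leads from $m'$ to $m$. At the lowest rank that is changed, each step lowers the label of the edge below, by Lemmas \ref{lem:EL} and \ref{lem:first}. That rank cannot return to its initial element, so it is rank $i$. Again Lemma \ref{lem:loop} applies, and the first statement follows.

A sequence in a proper interval extends to one in the whole poset which leaves rank $1$ or rank $n$ unchanged. This gives the second statement.
\end{proof}

For the converse we specify some chains. Given $w^0$, let $s^{-2}=s^{-1}$ be the row at rest with bits $w^0$. Whenever the data involved are defined, put
\[
\xi_j(N)=(N\bmod T,\;s_j^N),\qquad
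y_j(N)=\bigl(\xi_{j-1}(\lfloor N/q_{j-1}\rfloor),\;\xi_{j+1}(q_jN-1)\bigr),
\]
where $\xi_0=\xi_{n+1}=\star$ and the data below the tape are trivial. Phase $-1$ is idle, so $y_j(-1)$ has value $\xi_j(-1)$. Thus $y_j(-1)$ records $y_{j-1}(-1)$, and these elements form a maximal chain $m_0$.

Both $e$ and $e'$ record $y_2(-1)$. Let $m'$ and $m$ be obtained from $m_0$ by replacing its atom with $e$ and $e'$, respectively. Since $y_2(-1)$ does not record $e$, we may straighten $m'$ at rank $2$ to get a chain $m''$. In $Q'$ we then have $m\to m'$, $m''\to m'$ and $m\ne m''$.

\begin{lemma}\label{lem:yes}
If $F^{2^d}(w^0)=w^0$, then the labeling of $Q$ is not acyclic, and $m\prec_\lm m''\prec_\lm m'$ in $Q'_\lm(2)$.
\end{lemma}

\begin{proof}
The rows $s^{-2}$ and $s^{-1}$ extend to a solution of \eqref{eq:run} for all $N\in\Z$, with period $2^dT$. In $Q$, the element $y_j(N)$ then has value $\xi_j(N)$. It has period $\pi_jT$ in $N$, where $\pi_j=q_1\cdots q_{j-1}$; note that $\pi_j=2^d$ on the tape.

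List the pairs $(j,N)$ with $0\le N<\pi_jT$ by increasing $N/\pi_j$, breaking ties by increasing $j$. Start from $m_0$, and for each pair in turn replace $y_j(N-1)$ by $y_j(N)$. At that moment the neighbors in the proper part are $y_{j-1}(\lfloor N/q_{j-1}\rfloor)$ and $y_{j+1}(q_jN-1)$. The new element records both neighbors and differs from the old one, so the replacement is a straightening. By periodicity the sequence ends at $m_0$, giving a cycle in $Q$.

The first two steps give $m'$ and $m''$, and only the first step produces $e$. So the remaining steps, from $m''$ to $m_0$, are also straightenings in $Q'$. Straightening $m_0$ at rank one in $Q'$ then gives $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
By Theorem \ref{thm:equiv}, problem (a) asks whether $\lm$ is acyclic. A cycle, a path between given chains, or a longer path between the ends of a move can be guessed one step at a time in polynomial space. By Savitch's theorem that $\mathrm{NPSPACE}=\mathrm{PSPACE}$ \cite{Sa}, and closure under complement, all three problems lie in PSPACE.

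For hardness, apply Lemma \ref{lem:program}, and construct $Q$, $Q'$, $m$ and $m''$ in polynomial time. The labelings have the required types by Lemmas \ref{lem:CR} and \ref{lem:EL}. If the word is in the language, then by Lemma \ref{lem:yes} the labeling of $Q$ has a cycle, that of $Q'$ is not polygon complete, and $m\preceq_\lm m''$. If it is not, then by Lemma \ref{lem:no} the labeling of $Q$ is acyclic and that of $Q'$ is polygon complete. In this case $m'$ covers $m$, so $m\not\preceq_\lm m''$. As PSPACE is closed under complement, all three problems are PSPACE-hard.
\end{proof}

\begin{corollary}\label{cor:nonlocal}
In every rank at least $5$, there are bounded graded posets with integer edge labelings of the following two kinds:
\begin{itemize}
\item[(i)] a CR-labeling which is not acyclic, but is acyclic on every proper interval;
\item[(ii)] an EL-labeling which is not polygon complete, but is polygon complete on every proper interval.
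\end{itemize}
\end{corollary}

\begin{proof}
Take the empty program on one bit, so that $F$ is the identity and the rank is $d+4$. Apply Lemmas \ref{lem:no} and \ref{lem:yes}.
\end{proof}

\section{An Example with No Lexicographic Shelling}\label{sec:example}

Shellable posets which are not CL-shellable were first found by Vince and Wachs \cite{VW} and by Walker \cite{Wa}. Here we show that Theorem \ref{thm:equiv} applies to such a poset, even with an edge labeling. We use the familiar device of forcing the last facets of a shelling.

Let $P$ have rank four, with atoms $a_1,\dots,a_4$, middle elements $b_1,\dots,b_9$, and coatoms $c_1,\dots,c_5$. All edges at $\zh$ and $\oneh$ have label $0$. For each $b$, the table lists the indices of its lower and upper covers, with the edge labels in parentheses. The last column lists the pairs $ij$ for which $a_i\lessdot b\lessdot c_j$ is ascending.
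\[
\begin{array}{c|l|l|l}
 & \text{atoms} & \text{coatoms} & \text{ascending pairs}\\ \hline
b_1 & 1\,(0),\ 2\,(-1) & 1\,(0),\ 2\,(1) & 11,\ 12,\ 21,\ 22\\
b_2 & 2\,(2),\ 3\,(-3) & 2\,(-2),\ 3\,(3) & 23,\ 32,\ 33\\
b_3 & 3\,(2),\ 4\,(-3) & 3\,(-2),\ 4\,(3),\ 5\,(1) & 34,\ 43,\ 44,\ 45\\
b_4 & 1\,(2),\ 2\,(-1),\ 3\,(-1) & 1\,(-2),\ 5\,(3) & 15,\ 25,\ 35\\
b_5 & 2\,(2),\ 1\,(-1) & 5\,(-2),\ 3\,(1) & 13\\
b_6 & 3\,(2),\ 1\,(-1) & 2\,(-2),\ 4\,(1) & 14\\
b_7 & 1\,(2),\ 4\,(-1) & 3\,(-2),\ 1\,(1) & 41\\
b_8 & 1\,(2),\ 4\,(-1) & 4\,(-2),\ 2\,(1) & 42\\
b_9 & 4\,(2),\ 3\,(-1) & 2\,(-2),\ 1\,(1) & 31
\end{array}
\]

\begin{proposition}
This labeling is an acyclic CR-labeling. Neither $P$ nor its dual is CL-shellable or CC-shellable, and $\Delta(\overline P)$ is not vertex decomposable.
\end{proposition}

\begin{proof}
In a maximal chain through $b$, the atom is an ascent exactly when it is listed first in the row of $b$. The same holds for the coatom. We have $a_i<c_j$ unless $ij=24$, and each of these $19$ pairs appears once in the last column. This settles intervals of length two. The ascending chains of the intervals $[\zh,c_j]$ correspond to the pairs $11,12,23,34,15$, one for each $j$. Those of the intervals $[a_i,\oneh]$ correspond to $11,21,32,43$, one for each $i$. Only $11$ is in both lists, so we have a CR-labeling.

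Order the pairs as
\[
11,\,12,\,21,\,22,\,23,\,32,\,33,\,34,\,43,\,44,\,15,\,25,\,13,\,14,\,41,\,42,\,31,\,35,\,45.
\]
The table shows that an ascending pair of $b$ moves strictly earlier when one or both indices are changed to those listed first for $b$. While $b$ is fixed, the atom and the coatom can each be straightened at most once. So a cycle must contain straightenings of the middle element. But between two consecutive such steps the pair moves strictly earlier. Hence the labeling is acyclic.

No maximal chain has three descents. By Theorem \ref{thm:equiv}, $\Delta(\overline P)$ has a shelling without homology facets, and so no shelling of it has any. Thus, in every shelling, each triangle has an edge lying in no earlier triangle. The only edge in exactly one triangle is $a_4c_5$. As triangles are removed from the end, the only such edges are successively $b_3c_5$, $a_3c_5$ and $a_3b_4$. So every shelling ends with
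\[
a_3b_4c_1,\quad a_3b_4c_5,\quad a_3b_3c_5,\quad a_4b_3c_5 .
\]

For a CL- or CC-labeling, one of the two chains of $[\zh,b_3]$ lexicographically precedes the other. In a lexicographic shelling, the last three triangles containing $b_3$ would therefore share an atom, and they do not. For the dual poset, the last three triangles containing $b_4$ would share a coatom, and they do not.

Finally, every vertex lies in at least four triangles, while the last four triangles have no common vertex. So the triangles containing a given vertex never come last, and there is no shedding vertex.
\end{proof}

In particular, the last assertion of Theorem \ref{thm:main} does not extend to all acyclic CR-labelings.

\begin{thebibliography}{99}

\bibitem{AL} C. Andorno and S. Lacina, \emph{Structure of linear extensions of posets and lexicographic shelling}, arXiv:2611.26888.

\bibitem{Bj} A. Bj\"orner, \emph{Shellable and Cohen--Macaulay partially ordered sets}, Trans. Amer. Math. Soc. 260 (1980).

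\bibitem{BW83} A. Bj\"orner and M. Wachs, \emph{On lexicographically shellable posets}, Trans. Amer. Math. Soc. 277 (1983).

\bibitem{BW96} A. Bj\"orner and M. Wachs, \emph{Shellable nonpure complexes and posets I}, Trans. Amer. Math. Soc. 348 (1996).

\bibitem{BW97} A. Bj\"orner and M. Wachs, \emph{Shellable nonpure complexes and posets II}, Trans. Amer. Math. Soc. 349 (1997).

\bibitem{GT} B. G\"artner and A. Thomas, \emph{The complexity of recognizing unique sink orientations}, Proceedings of STACS 2015.

\bibitem{HM} M. Hachimori and S. Moriyama, \emph{A note on shellability and acyclic orientations}, Discrete Math. 308 (2008).

\bibitem{JKK} M. Joswig, V. Kaibel and F. K\"orner, \emph{On the $k$-systems of a simple polytope}, Israel J. Math. 129 (2002).

\bibitem{Ko} D. Kozlov, \emph{General lexicographic shellability and orbit arrangements}, Ann. Comb. 1 (1997).

\bibitem{La} S. Lacina, \emph{Maximal chain descent orders}, arXiv:2209.15142.

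\bibitem{LS} S. Lacina and G. Stadnyk, \emph{Equivalences and distinctions in lexicographic shellability of posets}, arXiv:2503.22110.

\bibitem{Ma} S. Mahajan, \emph{Projections, shellings and duality}, arXiv:math/0110079.

\bibitem{MH} S. Moriyama and M. Hachimori, \emph{$h$-Assignments of simplicial complexes and reverse search}, Discrete Appl. Math. 154 (2006).

\bibitem{Na} K. Nakamura, \emph{Asynchronous cellular automata and their computational ability}, Systems, Computers, Controls 5 (1974).

\bibitem{Ne} M. H. A. Newman, \emph{On theories with a combinatorial definition of ``equivalence''}, Ann. of Math. 43 (1942).

\bibitem{Sa} W. Savitch, \emph{Relationships between nondeterministic and deterministic tape complexities}, J. Comput. System Sci. 4 (1970).

\bibitem{VW} A. Vince and M. Wachs, \emph{A shellable poset that is not lexicographically shellable}, Combinatorica 5 (1985).

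\bibitem{Wa} J. Walker, \emph{A poset which is shellable but not lexicographically shellable}, European J. Combin. 6 (1985).

\bibitem{Wo} R. Woodroofe, \emph{Chains of modular elements and shellability}, arXiv:1104.0936.

\end{thebibliography}

\end{document}
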